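# Semisimplicity of Kazhdan–Lusztig categories of simple affine vertex superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all noncritical levels $k$ at which the Kazhdan–Lusztig category $KL_k$ of the simple affine vertex superalgebra $V_k(\mathfrak g)$ is semisimple, for $\mathfrak g=sl(m|n)$, $psl(n|n)$, $osp(2|2n)$ and $osp(1|2n)$. For every basic Lie superalgebra we show that semisimplicity is decided by extensions of the vacuum module alone. These results settle two conjectures of Adamović, Möseneder Frajria and Papi.

## 1. Introduction

Let $\mathfrak g$ be a simple Lie algebra or a basic Lie superalgebra, with a fixed nondegenerate invariant form. Let $2h^\vee$ be the eigenvalue of the Casimir element $C$ on $\mathfrak g$. Throughout,
$$\kappa=k+h^\vee\neq0 .$$
A rational $\kappa$ is written $p/q$ in lowest terms, with $q\ge1$.

Let $V=V_k(\mathfrak g)$ be the simple quotient of the universal affine vertex superalgebra $V^k$. As in [AMP], $KL_k$ is the category of $V$-modules that are $\mathfrak g$-locally finite and are sums of generalized $L_0$-eigenspaces, with eigenvalues bounded below. Its subcategory $KL_k^{fin}$ consists of the modules on which $L_0$ and a Cartan subalgebra $\mathfrak h$ act semisimply. The problem studied in [AKMPP] and [AMP] is to decide when $KL_k$ is semisimple.

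### Previous results

For superalgebras, the answer was known at special levels.

- [AMP] treats many collapsing levels, and levels at which the minimal $W$-algebra is rational. It proves semisimplicity for $sl(2|1)$ at $\kappa=1/q$. Extending an example of Gorelik and Serganova, it proves non-semisimplicity for $sl(m|1)$ at $k\in\mathbb Z_{>0}$.
- Further individual levels are treated in [CY] and [AALY]. Admissible levels of $osp(1|2n)$ are treated in [GS] and [CGL].
- Li and Wang [LW], building on work of Gorelik and Kac, prove semisimplicity and rigidity at boundary admissible levels. In type I these have the single numerator $p=h^\vee$.

For Lie algebras, McRae [M] proves rigidity for $\kappa\notin\mathbb Q_{\ge0}$. He also announces a forthcoming proof of semisimplicity and rigidity for $\kappa\in\mathbb Q_{>0}$.

### New results

Write $h(L)$ for the lowest conformal weight of a simple module $L$. We ignore parity shifts when naming simple modules.

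**Theorem 1.** *For every $\mathfrak g$ and every noncritical $k$, the following are equivalent.*

(a) *$KL_k$ is semisimple.*

(b) *$KL_k^{fin}$ is semisimple.*

(c) *Every exact sequence $0\to L\to W\to V\to0$ in $KL_k$ with $L$ simple, $L\not\cong V$ and $h(L)\in\mathbb Z_{\le0}$ splits.*

*When these hold, $KL_k=KL_k^{fin}$, and the finitely generated objects form a rigid braided tensor category.*

This proves the expectation in [AMP, §1.2] that semisimplicity of $KL_k^{fin}$ forces $KL_k=KL_k^{fin}$. Our main result is the following classification.

**Theorem 2.** *The category $KL_k$ is semisimple at exactly the following noncritical levels.*

1. *For $sl(m|n)$ with $m>n\ge2$, and $psl(n|n)$ with $m=n\ge2$ (supertrace form, $h^\vee=m-n$):*
$$\kappa=p/q\quad\text{with}\quad -1\le p\le h^\vee+1 .$$
2. *For $sl(m|1)$ with $m\ge 2$ (supertrace form, $h^\vee=m-1$), and $osp(2|2n)$ (long roots of square length $4$, $h^\vee=2n$):*
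$$\kappa=p/q\quad\text{with}\quad 1\le p\le h^\vee .$$
3. *For $osp(1|2n)$ (long roots of square length $2$): $\kappa\notin\mathbb Q_{<0}$, or $2\kappa=-1/u$ with $u$ a positive odd integer.*
4. *For a simple Lie algebra of lacing number $r^\vee$ (long roots of square length $2$): $\kappa\notin\mathbb Q_{<0}$, or $r^\vee\kappa=-1/u$ with $u$ a positive integer.*

For $sl(2|1)$, part 2 gives exactly $k=-1+1/q$. This proves [AMP, Conjecture 10.4] at noncritical levels, once the trivial level $k=0$ is added to the list there.

Part 4 is included because it is needed for part 1 and has the same proof as part 3. We claim no priority for its case $\kappa>0$, announced in [M].

For the remaining superalgebras, those of type II with isotropic roots, we do not determine the exact set of levels. Theorem 1 applies to them, and so does the following restriction.

**Theorem 3.** *If $\mathfrak g$ has an isotropic root, there is a finite set $S\subset\mathbb C$ such that $KL_k$ is not semisimple unless $\kappa=s/u$ with $s\in S$ and $u\in\mathbb Z_{>0}$.*

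Theorem 1 rests on results of Huang and of Etingof and Penneys. A related passage from a projective vacuum to rationality, for $C_2$-cofinite algebras, appears in [Ha, Proposition 3.4]. The main new tool for Theorem 2 is Lemma 6.1: along an infinite chain of odd reflections, the highest weight of a simple $V$-module stays at bounded distance from that of $V$.

## 2. Conventions and quoted results

Modules are $\mathbb Z/2$-graded and morphisms are even. Put $X(j)=Xz^j\in\hat{\mathfrak g}$ and $\hat{\mathfrak g}_-=z^{-1}\mathfrak g[z^{-1}]$. The basic imaginary root is $\hat\delta$.

For a module $W$ set $\overline W=W/\hat{\mathfrak g}_-W$. By the Sugawara formula, $L_0$ acts on $\overline W$ as $C/2\kappa$.

For a finite-dimensional $\mathfrak g$-module $E$, let $\mathbb V(E)$ be the Weyl module of level $k$ induced from $E$. If $E$ is simple, $\mathbb V(E)$ has a simple quotient $L(E)$, of lowest conformal weight $h(E)=C(E)/2\kappa$. Every simple object of $KL_k$ has this form. The contragredient $L(E)'$ is $L(E^*)$.

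Let $\mathcal C$ be the category of finitely generated objects of $KL_k$. Each vector of an object of $KL_k$ generates a finite-dimensional $\mathfrak g[z]$-module, and $C_1(W)=\hat{\mathfrak g}_-W$. So $\mathcal C$ is the category of $C_1$-cofinite grading-restricted generalized $V$-modules. It has finite-dimensional Hom spaces and is closed under direct sums and summands.

We use the following three results.

**(H)** *$\mathcal C$ is a braided monoidal category with unit $V$ under the fusion product $\boxtimes$.* This is [H, Theorem 1.2]; the version for superalgebras is stated in the paragraph following that theorem. The module $W_1\boxtimes W_2$ is spanned by the homogeneous components of the elements $\mathcal Y(w_1,1)w_2$, where $\mathcal Y$ is the universal intertwining operator. In particular, $\boxtimes$ preserves surjections.

**(EP)** [EP, Theorem 1.1] *Consider a linear braided category that is closed under direct sums and summands, has finite-dimensional Hom spaces, and has $\operatorname{End}(\mathbf 1)=\mathbb C$. Let $L$ be indecomposable. If $\mathbf 1$ is a summand of some $N\otimes L$, and $\dim\operatorname{End}(L^{\otimes r})<r!$ for some $r$, then $L$ is rigid.*

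**(KK)** (Kac–Kazhdan linkage; see [GK] and [LW, Lemma 2.1].) *Suppose the simple module of highest weight $\Lambda'$ is a subquotient of the noncritical Verma module of highest weight $\Lambda$. Then $\Lambda'+\hat\rho$ is obtained from $\Lambda+\hat\rho$ by steps $\xi\mapsto\xi-r\gamma$. Here $\gamma$ is a positive real root, $r\in\mathbb Z_{>0}$, $2(\xi,\gamma)=r(\gamma,\gamma)$, and $r=1$ if $\gamma$ is isotropic.*

For $psl(n|n)$, we apply (KK) to the Kac–Moody superalgebra obtained by enlarging the subalgebra $\mathfrak g\subset\hat{\mathfrak g}$ to $gl(n|n)$.

## 3. Proof of Theorem 1

The implication (a)⇒(b) is clear.

Let $W$ be as in (c). The nilpotent parts of $L_0$ and of elements of $\mathfrak h$ are endomorphisms of $W$ [AMP, Lemma 5.4]. They factor through maps $V\to L$, so they vanish. Thus $W\in KL_k^{fin}$, which proves (b)⇒(c).

Now assume (c).

**Step 1: every surjection $W\to V$ with $W\in KL_k$ grading-restricted splits.**

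Let $N$ be the kernel, and let $N_{\le0}$ be the sum of its components of conformal weight in $\mathbb Z_{\le 0}$. We use induction on $\dim N_{\le0}$.

If $N_{\le0}=0$, the weight-zero lift $w$ of the vacuum is killed by $\mathfrak g[z]$. So $v\mapsto v_{(-1)}w$ is a homomorphism $V^k\to W$. It factors through $V$, because $W$ is a $V$-module, and it is a splitting.

Otherwise, let $N^1$ be the submodule generated by $N_{\le0}$. It is finitely generated, so it has a maximal proper submodule $N^2$. By the previous case, $W/N^1\to V$ splits. Hence some submodule $W^1\subset W$ maps onto $V$ with kernel $N^1$.

The simple module $L=N^1/N^2$ has $h(L)\in\mathbb Z_{\le0}$. If $L\not\cong V$, then $W^1/N^2\to V$ splits by (c). If $L\cong V$, it splits because the perfect superalgebra $\mathfrak g$ acts trivially on the two-dimensional lowest weight space. So some submodule of $W$ maps onto $V$ with kernel $N^2$. Since $\dim N^2_{\le0}<\dim N_{\le0}$, induction applies.

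It follows that $\operatorname{Hom}(V,-)$ preserves surjections in $\mathcal C$.

**Step 2: if $L=L(E)$ is simple, then $\dim\operatorname{End}(L^{\boxtimes r})\le e^{O(r)}$.**

We use Nahm's argument, keeping track of weights. Let $W=W_1\boxtimes W_2$ and consider
$$\beta:W_1\otimes W_2\to\overline W,\qquad \beta(w_1\otimes w_2)=[\mathcal Y(w_1,1)w_2].$$
This map is $\mathfrak g$-equivariant, so its image is stable under $L_0=C/2\kappa$. By (H) it is therefore surjective.

Let $j\geq1$. The Jacobi identity expresses $\beta(X(-j)w_1\otimes w_2)$ through the elements $\beta(w_1\otimes X(i)w_2)$ with $i\ge0$. It likewise expresses $\beta(w_1\otimes X(-j)w_2)$ through the elements $\beta(X(i)w_1\otimes w_2)$ with $i\ge0$. Both operations lower the total conformal weight. Hence $\beta$ is surjective on $F_1\otimes F_2$, where $F_i$ is a complement to $\hat{\mathfrak g}_-W_i$ spanned by generalized weight vectors for $\mathfrak h$ and $L_0$.

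Consequently $\overline{L^{\boxtimes r}}$ has dimension at most $(\dim E)^r$, and its weights are sums of $r$ weights of $E$. Its Casimir eigenvalues are thus $O(r^2)$. So $L^{\boxtimes r}$ is generated over $U(\hat{\mathfrak g}_-)$ by at most $(\dim E)^r$ vectors, of conformal weights $O(r^2)$.

The part of $U(\hat{\mathfrak g}_-)$ of degree at most $D$ has dimension $e^{O(\sqrt D)}$. Hence the conformal weight spaces containing the generators have dimension $e^{O(r)}$. An endomorphism is determined by the images of the generators, which proves the bound.

**Step 3: conclusion.**

For simple $L$, the canonical map $L'\boxtimes L\to V'\cong V$ is nonzero, hence surjective. It splits by Step 1. By Step 2 and (EP), $L$ has a rigid dual $L^*$. Therefore
$$\operatorname{Hom}(L,-)\cong\operatorname{Hom}(V,-\boxtimes L^*)$$
preserves surjections.

Every nonzero $W\in\mathcal C$ has a simple quotient, and this quotient splits off. Induction on $\dim\overline W$ shows that $W$ is semisimple. Every object of $KL_k$ is a sum of objects of $\mathcal C$. This proves (a) and the remaining assertions. ∎

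## 4. Proof of Theorem 2, parts 3 and 4

Here $C(E)$ is a positive rational number for every nontrivial simple $E$. If $\kappa\notin\mathbb Q_{<0}$, condition (c) is vacuous, so $KL_k$ is semisimple.

Call $\kappa$ *Weyl-simple* if $\mathbb V(E)$ is simple for every simple $E$. Equivalently, every nonzero map between such Weyl modules is an isomorphism.

Arkhipov–Soergel duality ([S], and [B] for superalgebras) is a contravariant equivalence between graded modules with finite Weyl filtrations at $\kappa$ and at $-\kappa$. It sends $\mathbb V(E)$ to $\mathbb V(E^*)$. Hence $\kappa$ is Weyl-simple if and only if $-\kappa$ is.

Let $\kappa\in\mathbb Q_{>0}$. If $V^k$ is simple, the Weyl modules are indecomposable objects of the semisimple category $KL_k$. So $\kappa$ is Weyl-simple if and only if $V^k$ is simple. By Gorelik and Kac [GK, §0.2], this happens exactly when $r^\vee\kappa=1/u$ for Lie algebras, and when $2\kappa=1/u$ with $u$ odd for $osp(1|2n)$.

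Let $\kappa\in\mathbb Q_{<0}$. Then $V^k$ is simple, since no $h(E)$ is positive. So all Weyl modules lie in $KL_k$, and semisimplicity implies that $\kappa$ is Weyl-simple.

Conversely, suppose $\kappa<0$ is Weyl-simple, and take a sequence as in (c). Then $h(L)<0$. The lowest weight space of $W'$ generates a simple submodule, which splits $W'\to L'$. So (c) holds. ∎

We record one consequence for §8:

$$\text{All Weyl modules of }\widehat{sl}_\ell\text{ with simple top are simple at level }-\ell-1/q.\tag{4.1}$$

## 5. Non-semisimple levels

Call a simple finite-dimensional $\mathfrak g$-module $F$ an *obstruction* if $h(F)\in\mathbb Z_{>0}$ and $L(F)$ is a subquotient of $V^k$.

**Lemma 5.1.** *Let $E$ be a non-semisimple finite-dimensional $\mathfrak g$-module. If no composition factor of $E\otimes E^*$ is an obstruction, then $KL_k$ is not semisimple.*

*Proof.* Let $I$ be the maximal ideal of $V^k$. Let $o:V^k\to\operatorname{End}E$ be the action of zero modes on $E\subset\mathbb V(E)$. This map is $\mathfrak g$-equivariant, and $o(X(-j)v)=\pm o(v)X$ for $j\ge1$.

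Suppose $o(I)\ne0$, and take $D$ minimal with $o(I_D)\ne0$. Then $o$ kills the submodule $I'=U(\hat{\mathfrak g}_-)I_{<D}$. So the lowest component $(I/I')_D$ shares a composition factor with $E\otimes E^*$. That factor is an obstruction, a contradiction.

Thus $o(I)=0$, and the submodule $I\cdot\mathbb V(E)$ has no component in degree zero. The quotient $W$ by this submodule lies in $KL_k$ and has $\overline W=E$. So $W$ is not semisimple. ∎

*Proof of Theorem 3.* A basic Lie superalgebra with an isotropic root has a non-semisimple finite-dimensional module $E$ [DH]. Let $S$ be the set of eigenvalues of $C/2$ on $E\otimes E^*$, and apply Lemma 5.1. ∎

We now prove necessity in parts 1 and 2 of Theorem 2. In these cases $C$ is integral on the root lattice, so an obstruction can exist only for rational $\kappa=p/q$.

These algebras have a grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Let $\mathcal K$ be the Kac module induced from the trivial $(\mathfrak g_0+\mathfrak g_1)$-module. It is indecomposable and has a trivial quotient, so it is not semisimple. The module $\mathcal K\otimes\mathcal K^*$ is filtered by the Kac modules induced from the $\mathfrak g_0$-constituents of $\Lambda\mathfrak g_1$.

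### 5.1. The algebra $osp(2|2n)$

Take $(\epsilon,\epsilon)=-1$ and $\delta_1,\dots,\delta_n$ orthonormal. The roots of $\mathfrak g_1$ are $\epsilon\pm\delta_j$. Write
$$\lambda+\rho=-a\epsilon+\sum_j b_j\delta_j .$$
For a finite-dimensional simple module, $b_1>\dots>b_n\ge1$ are integers. The trivial module has $a=n$ and $b_j=n+1-j$. Hence
$$C(\lambda)=\sum_j b_j^2-a^2-\sum_{j=1}^{n-1}j^2.\tag{5.1}$$

The constituents of $\Lambda\mathfrak g_1$ have highest weights $j\epsilon+\delta_1+\dots+\delta_i$ with $i\le\min(j,2n-j)$. For these,
$$\{b_1,\dots,b_n\}=\{1,\dots,n+1\}\setminus\{x\},\qquad |a|=y,\qquad 0\le y<x\le n+1 .$$
So $C=(n+1)^2+n^2-x^2-y^2\ge0$, and an obstruction in $\mathcal K\otimes \mathcal K^*$ requires $p>0$.

The formal sum $\sum[|b_j|]-[|a|]$ depends only on the central character, so it is the same for all composition factors of a Kac module. Its image in $\mathbb Z[(\mathbb Z/p)/\pm]$ is preserved by each step of (KK). Indeed, a step along $\alpha+j\hat\delta$ forces $j\kappa\in\mathbb Z$, hence $j\kappa\in p\mathbb Z$. An even step is then a signed permutation of the $b_i$ modulo $p$. An odd step changes a pair $a,b_i$ that satisfies $a\equiv\pm b_i$ both before and after.

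An obstruction therefore has $\{x,y\}\equiv\{n+1,n\}$ modulo $p$, up to signs. If $p\ge2n+1$, this forces $y=n$ and $x=n+1$, so $C=0$, which is impossible. By Lemma 5.1, semisimplicity requires $1\le p\le2n$.

### 5.2. Type A

Put $d=m-n=h^\vee$. We write weights as weights of $gl(m|n)$:
$$\lambda=\sum_i\lambda_i\epsilon_i+\sum_j\mu_j\delta_j .$$
A weight in the root lattice is written with integer coordinates of sum zero.

For $psl(n|n)$ this involves choosing a lift of the highest weight. The choice grades $E$ and $L(E)$ by $gl(n|n)$-weights, because the unique maximal submodule of a Kac module is graded. The maps in Lemmas 5.1 and 6.1 respect these gradings.

In this subsection $d\ge0$. Set
$$a_i=\lambda_i+d+1-i,\qquad b_j=j-n-\mu_j,\qquad \operatorname{co}(\lambda)=\sum_i[a_i]-\sum_j[b_j].$$
Then $\operatorname{co}(0)=[1]+\dots+[d]$. On the root lattice, $C(\lambda)$ is obtained by summing $y^2$ over $\operatorname{co}(\lambda)-\operatorname{co}(0)$.

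Let $U=\mathbb C^{m|n}$ and let $\Omega$ be the split Casimir of $gl(m|n)$. The Gelfand invariants are the partial supertraces $G_j=\operatorname{str}_{U^*}(-\Omega)^j$. Their eigenvalues are given by the super Perelomov–Popov formula [Sch]: if $\operatorname{co}(\lambda)=\sum_y n_y[y]$, then
$$1-\sum_{j\ge0}G_ju^{-j-1}=\prod_y\Big(\frac{u-y}{u-y+1}\Big)^{n_y}.\tag{5.2}$$
In particular, the central character determines $\operatorname{co}(\lambda)$.

**Lemma 5.2.** *Let $F$ be an obstruction with highest weight $\lambda$, and put $h=h(F)$. Then $\operatorname{co}(\lambda)$ and $\operatorname{co}(0)$ have the same image in $\mathbb Z[\mathbb Z/p]$. Moreover, $a_i\le d+h/q$ and $b_j\le h/q$ for all $i,j$.*

*Proof.* By integrality, each step of (KK) uses a root $\alpha+Nq\hat\delta$ with $N\ge0$, and it contributes $rNq$ to $h$. An even step exchanges two $a$'s or two $b$'s modulo $p$. An odd step changes a congruent pair $a_i,b_j$ by the same amount. This proves the first assertion.

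A step with $N=0$ subtracts positive roots of $\mathfrak g$, so it increases neither $a_1$ nor $b_n$. A step with $N\ge1$ increases each by at most $r$. Initially $a_1=d$ and $b_n=0$. Finally, $a_1$ and $b_n$ are the largest of the $a_i$ and of the $b_j$, because $\lambda$ is dominant. ∎

**The case $n=1$.** The constituents of $\Lambda\mathfrak g_1$ have highest weights $\epsilon_1+\dots+\epsilon_r-r\delta_1$ with $0\le r\le d+1$. For these,
$$\operatorname{co}(\lambda)-\operatorname{co}(0)=[0]+[d+1]-[r]-[d+1-r],\qquad C=2r(d+1-r).$$
An obstruction in $\mathcal K\otimes\mathcal K^*$ thus requires $p>0$ and $0<r<d+1$. By Lemma 5.2, $p$ must also divide $r$ or $d+1-r$. So semisimplicity requires $1\le p\le d$.

**The case $n\ge2$.** Take $E=\Lambda^{d+1}U\otimes U^*$. For $d=0$ this is a $psl(n|n)$-module.

On $E$ we have $\Omega=-\iota\pi\neq0$. Here $\pi:E\to\Lambda^dU$ is contraction, and $\iota$ is multiplication by the canonical element of $U\otimes U^*$. Since $\pi\iota=\operatorname{sdim}U-d=0$, we have $\Omega^2=0$. The Casimir acts on $E$ as a scalar plus $2\Omega$, so $E$ is not semisimple.

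**Lemma 5.3.** *Every composition factor of $E\otimes E^*$ has*
$$\operatorname{co}(\lambda)-\operatorname{co}(0)=[-1]+[0]+[d+1]+[d+2]-\sum_{i=1}^4[y_i],$$
*with integers $-1\le y_i\le d+2$ satisfying $\sum y_i=2d+2$.*

*Proof.* The module $E\otimes E^*$ is cut out of $U^{\otimes(d+2)}\otimes U^{*\otimes(d+2)}$ by a product $e$ of two antisymmetrizers. Keep $e$ fixed and replace $U$ by $\mathbb C^N$ with $N$ large.

The constituents are then indexed by pairs of partitions $(\alpha,\beta)$ of equal size with at most two columns. The column lengths satisfy $\alpha_1',\beta_1'\le d+2$ and $\alpha_2',\beta_2'\le1$. For such a pair, $\operatorname{co}(\lambda)-\operatorname{co}(0)$ equals
$$[-1]+[0]+[N+1]+[N+2]-[\beta_2'-1]-[\beta_1']-[N+1-\alpha_1']-[N+2-\alpha_2'] .$$

Let $G$ be a polynomial in the $G_j$. By (5.2), its eigenvalue $G_{\alpha\beta}(N)$ is polynomial in $N$. On mixed tensors, $G$ acts by a universal combination of walled Brauer diagrams, with coefficients polynomial in the superdimension. These diagrams are linearly independent for large $N$. So
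$$e\prod_{\alpha,\beta}\big(G-G_{\alpha\beta}(N)\big)=0$$
is a polynomial identity in $N$ in the walled Brauer algebra.

Specialize to $N=d$ and act on tensors in $U$. On a given composition factor, each $G$ acts by one of the numbers $G_{\alpha\beta}(d)$. A complex vector space is not a finite union of proper subspaces, so one pair $(\alpha,\beta)$ works for all $G$. Now (5.2) gives the claim. ∎

Suppose such a factor is an obstruction. Its Casimir eigenvalue is
$$C=1+(d+1)^2+(d+2)^2-\sum y_i^2 .$$

*Suppose $p\ge d+2$.* The multiset $\{y_i\}$ is congruent modulo $p$ to $\{-1,0,d+1,d+2\}$ and has the same sum. For $p\ge d+3$ the two multisets coincide, so $C=0$. For $p=d+2$, the only possibility with $C>0$ is $\{0,0,d+1,d+1\}$. Then $C=2(d+2)$ and $h=q$, while some $a_i$ equals $d+2$. This contradicts Lemma 5.2.

*Suppose $p\le-2$.* Now $C<0$. Measure the $y_i$ from their mean $(d+1)/2$. The inequality $C<0$ forces at least three of them to be endpoints of $[-1,d+2]$. The sum condition then gives $\{y_i\}=\{-1,-1,d+2,d+2\}$. So $C=-2(d+2)$ and $h/q=(d+2)/|p|$, while some $b_j$ equals $d+2$. This again contradicts Lemma 5.2.

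By Lemma 5.1, semisimplicity requires $-1\le p\le d+1$.

## 6. A chain of odd reflections

It remains to prove sufficiency in parts 1 and 2 of Theorem 2. We verify condition (c). Modules decompose according to the cosets of their generalized weights modulo the root lattice. So **we need only consider $L=L(E)$ with highest weight in the root lattice.**

For $t\in\mathbb Z$, let $\mathfrak b_t\subset\hat{\mathfrak g}$ be the Borel subalgebra with the standard even part and with odd part
$$z^t\mathfrak g_1[z]\oplus z^{1-t}\mathfrak g_{-1}[z].$$
Thus $\mathfrak b_0$ is the standard Borel subalgebra. We have $\mathfrak b_t=\sigma^t\mathfrak b_0$, where the spectral flow $\sigma$ sends $X(j)$ to $X(j\pm1)$ for $X\in\mathfrak g_{\pm1}$.

One passes from $\mathfrak b_t$ to $\mathfrak b_{t+1}$ by odd reflections in the roots $\alpha+t\hat\delta$, with $\alpha$ a root of $\mathfrak g_1$. We call this *stage $t$*. The roots $\alpha$ are taken in the following order.

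- For $osp(2|2n)$: $\epsilon-\delta_1,\dots,\epsilon-\delta_n,\epsilon+\delta_n,\dots,\epsilon+\delta_1$.
- In type A: for $i=m,\dots,1$ in turn, the roots $\epsilon_i-\delta_1,\dots,\epsilon_i-\delta_n$.

Recall the effect of a reflection in a simple isotropic root $\gamma$ on a module generated by a highest weight vector $v$ of weight $\Lambda$.

- If $(\Lambda,\gamma)\ne0$, then $f_\gamma v$ is a generating highest weight vector for the new Borel subalgebra.
- If $(\Lambda,\gamma)=0$, we call the reflection *trivial*. Then $f_\gamma v$ is singular for the old Borel subalgebra. If it vanishes, as it does in a simple module, then $v$ is a highest weight vector for both.

So $V$ and $L$ are highest weight modules for every $\mathfrak b_t$.

**Lemma 6.1.** *Suppose $L=L(E)$ is a $V$-module. For every $t$, the finite part of the $\mathfrak b_t$-highest weight of $L$ minus that of $V$ is a weight of $E$. In particular, this difference is bounded in $t$.*

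*Proof.* Skew-symmetry turns the action of $V$ on $L$ into an intertwining operator
$$\mathcal Y(w,x)v=\pm e^{xL_{-1}}Y(v,-x)w,\qquad w\in L,\ v\in V.$$
For $w\in E$ it satisfies
$$[X(j),\mathcal Y(w,x)]=x^j\mathcal Y(Xw,x).\tag{6.1}$$
The coefficients of $\mathcal Y(E,x)V$ therefore span a nonzero submodule, which is all of $L$.

Let $\mathfrak n^-$ be the sum of the negative root spaces for $\mathfrak b_t$. Let $v_t$ be the highest weight vector of $V$, and let $\phi:L\to L/\mathfrak n^-L\cong\mathbb C$ be the projection.

Suppose $\phi(\mathcal Y(E,x)v_t)=0$. Since $V=U(\mathfrak n^-)v_t$, equation (6.1) gives $\phi(\mathcal Y(E,x)V)=0$, which is impossible. So $\phi(\mathcal Y(w,x)v_t)\ne0$ for some weight vector $w\in E$. Comparing weights proves the lemma. ∎

## 7. Semisimplicity for $osp(2|2n)$

Let $1\le p\le2n$. Under a reflection in $\gamma$, the Weyl vector $\hat\rho$ becomes $\hat\rho+\gamma$. So for a simple module, $\Lambda+\hat\rho$ is unchanged by a nontrivial reflection and increases by $\gamma$ under a trivial one.

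Write its finite part as $-a\epsilon+\sum b_j\delta_j$, and put $A=a+t\kappa$ during stage $t$. The rules are as follows.

- The reflection in $\epsilon-\delta_j+t\hat\delta$ is trivial exactly when $A=b_j$. It then sends $(A,b_j)$ to $(A-1,b_j-1)$.
- The reflection in $\epsilon+\delta_j+t\hat\delta$ is trivial exactly when $A=-b_j$. It then sends $(A,b_j)$ to $(A-1,b_j+1)$.

Trivial reflections occur only when $q\mid t$. Each lowers $a$ by one. By Lemma 6.1, the numbers of trivial reflections for $L$ and for $V$ between $\mathfrak b_0$ and $\mathfrak b_t$ differ by a bounded amount.

**The vacuum has infinitely many trivial reflections in each direction.** It starts with $A=n$ and $B=\{b_j\}=[1,n]$, where intervals denote sets of integers. A stage starting with $0\le A\le n$ and $B=[1,n]$ replaces $A$ by $-A$ and preserves $B$.

If $n\le p\le2n$, the values of $A$ at the start of stages $0,q,2q$ are $n,\,p-n,\,n$. The evolution is periodic, and stage $0$ contains trivial reflections.

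If $p<n$, induction shows that stage $sq$, for $s\ge1$, starts with
$$A=-(n-p+s-1),\qquad B=[1,n-p-1]\cup[n-p+s-1,\ n+s-1].$$
That stage contains $p+1$ trivial reflections.

This proves the claim for $t\to+\infty$. The automorphism $\epsilon\mapsto-\epsilon$ preserves $V$ and reverses the chain, which gives the claim for $t\to-\infty$.

**No $L\not\cong V$ has $h(L)\le0$.** If $h(L)\le0$, then (5.1) gives $|a|\ge b_1$. There are three cases.

- If $a>b_1$, no stage $t\ge0$ has a trivial reflection.
- If $a\le-b_1$, no stage $t<0$ has a trivial reflection.
- If $a=b_1$, then (5.1) forces $b_j=n+1-j$ for $j\ge2$. Since $L\not\cong V$, we have $b_1>n$. The first reflection of stage $0$ is trivial, and no later one is.

Each case contradicts Lemma 6.1. So (c) holds, and $KL_k$ is semisimple. ∎

## 8. Semisimplicity in type A

Exchanging $m$ and $n$ changes the signs of $k$, $d$ and $p$. We now allow either sign of $d=m-n$, and put
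$$\ell=p-d .$$
After this exchange if necessary, each type A level in Theorem 2 falls into one of three cases.

- **(A)** $d\le p<0$. This comes from the range $1\le p\le h^\vee$.
- **(B)** $\ell=1$ and $m\ge n\ge2$. This comes from $p=h^\vee+1$, and from $p=-1$ when $m=n$.
- **(C)** $p=1$ and $n>m\ge2$. This comes from $p=-1$ when $m\ne n$.

In every case $0\le\ell<n$.

### 8.1. The possible highest weights

Put $\mathbf e=\sum\epsilon_i$ and $\mathrm{Ber}=\sum\epsilon_i-\sum\delta_j$. The weight $\mathrm{Ber}$ vanishes on $\mathfrak h$.

Define a map $R$ on integral weights as follows. Run through the pairs $(i,j)$ in the order of §6. At each pair, subtract $\epsilon_i-\delta_j$ unless the current value of $\lambda_i+\mu_j$ is zero. Then set
$$T\lambda=R\lambda+\ell\,\mathbf e .$$
The step $(i,j)$ preserves $\lambda_i+\mu_j$, so $T$ is bijective. It commutes with adding $\mathrm{Ber}$.

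Let $\lambda^{(t)}$ be the finite part of the $\mathfrak b_t$-highest weight of a simple module, with $\lambda^{(0)}=\lambda$ integral. The reflection $(i,j)$ of stage $t$ is trivial exactly when $\lambda_i+\mu_j+tk=0$. If $q\nmid t$ this never happens, and the stage subtracts
$$\sum_{i,j}(\epsilon_i-\delta_j)=m\,\mathrm{Ber}-d\,\mathbf e .$$
Since $qk+(q-1)d=\ell$, we obtain
$$\lambda^{(qs)}=T^s\lambda-qsk\,\mathbf e-s(q-1)m\,\mathrm{Ber}\qquad(s\in\mathbb Z).\tag{8.1}$$

For $\eta=(\eta_1\ge\dots\ge\eta_\ell)\in\mathbb Z^\ell$ define
$$\omega(\eta)=\sum_{i=1}^m\#\{c:\eta_c\ge i\}\,\epsilon_i+\sum_{c=1}^\ell\max(\eta_c-m,0)\,\delta_c+\sum_{c=1}^\ell\min(\eta_c,0)\,\delta_{n-\ell+c}.$$
We write $\eta+r$ for $(\eta_1+r,\dots,\eta_\ell+r)$.

**Lemma 8.1.** *We have $T\omega(\eta)=\omega(\eta+m)$. Moreover, at any trivial step $(i,j_0)$ in the computation of $R\omega(\eta)$, there are integers $u,w\ge0$ with $u<j_0\le n-w$ for which the current weight has these properties:*

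1. *$\lambda_i=\mu_{j_0}=0$.*
2. *$\mu_j>0$ exactly for $j\le u$, and $\mu_j<0$ exactly for $j>n-w$.*
3. *The numbers $\lambda_{i'}$ for $i'<i$, and $\lambda_{i'}+\ell$ for $i'>i$, lie in $[u,\ell-w]$.*

*Proof.* Assume inductively that, when the steps with first index $i$ begin, the $\delta$-part is that of $\omega(\zeta)$, where $\zeta=\eta+m-i$. Put
$$u=\#\{c:\zeta_c\ge m\},\qquad w=\#\{c:\zeta_c<0\}.$$
At this moment $\lambda_i=u$.

The steps $j\le u$ are nontrivial and bring $\lambda_i$ to $0$. The steps $u<j\le n-w$ are trivial. The last $w$ steps are nontrivial. The resulting $\delta$-part is that of $\omega(\zeta+1)$, and
$$\lambda_i=-w=\#\{c:\eta_c+m\ge i\}-\ell .$$
This proves the formula for $T$ and properties 1 and 2. Each number in property 3 has the form $\#\{c:\zeta_c\ge y\}$ with $1\le y\le m-1$, so it lies in $[u,\ell-w]$. ∎

**Proposition 8.2.** *If $L(E)$ is a $V$-module with integral highest weight $\lambda$, then $\lambda=\omega(\eta)+x\,\mathrm{Ber}$ for some $\eta$ and some $x\in\mathbb Z$.*

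*Proof.* By Lemma 6.1 and (8.1), $T^s\lambda-T^s0$ is bounded. For $s\ge1$,
$$T^s0=\ell\,\mathbf e+(s-1)m(\delta_1+\dots+\delta_\ell).$$
So the coordinates $\mu_1,\dots,\mu_\ell$ of $T^s\lambda$ tend to $+\infty$, and its other coordinates stay bounded.

For large $s$, all steps $(i,j)$ with $j\le\ell$ are therefore nontrivial. Applying $T$ then lowers $\lambda_i$ by the number of nontrivial steps $(i,j)$ with $j>\ell$. Since $\lambda_i$ stays bounded, eventually there are no such steps.

For such $s$, the weight $T^s\lambda$ satisfies $\lambda_i-\ell+\mu_j=0$ for all $i$ and all $j>\ell$. Indices $j>\ell$ exist because $\ell<n$. Also $\mu_1\ge\dots\ge\mu_\ell$, since $L(E)$ is $\mathfrak g_0$-locally finite. Hence $T^s\lambda=\omega(\zeta)+x\,\mathrm{Ber}$ for some $\zeta$ and $x$. Apply $T^{-s}$ and Lemma 8.1. ∎

For $psl(n|n)$ we have $\ell=1$, and the coordinate sum of $\omega(\eta)+x\,\mathrm{Ber}$ is $\eta_1$. So $\eta=0$ and $E$ is trivial, which proves (c). From now on $d\ne0$.

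### 8.2. Case (A)

The Casimir of $gl(m|n)$ has eigenvalue
$$\sum_i\lambda_i(\lambda_i+d+1-2i)-\sum_j\mu_j(\mu_j+m+n+1-2j).$$
To obtain the Casimir of $sl(m|n)$, subtract the square of the coordinate sum divided by $d$. The coordinate sum of $\omega(\eta)$ is $\Sigma=\sum\eta_c$. Substitution gives
$$C(\omega(\eta))=p\sum_c|\eta_c|-\sum_c\eta_c(\eta_c+\ell+1-2c)-\frac{\Sigma^2}{d}.$$

Let $\eta\ne0$. Since $\eta$ is decreasing, the second sum is at least $\sum\eta_c^2\ge\Sigma^2/\ell$. In case (A) we have $p<0$ and $\ell<-d$, so $C<0$. As $\kappa<0$, every nontrivial module allowed by Proposition 8.2 has $h>0$. Thus (c) holds.

### 8.3. Case (B), and a reduction in case (C)

In these cases Proposition 8.2 allows negative conformal weights, so we must exclude extensions directly.

Suppose a sequence as in (c) does not split. By §3, $\mathfrak h$ and $L_0$ act semisimply on $W$, so $W$ lies in category $\mathcal O$. A nonsplit extension of two non-isomorphic simple modules in $\mathcal O$ is a highest weight module or the dual of one, for the duality that fixes simple objects.

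We thus obtain a $\mathfrak b_0$-highest weight module $M$ of length two, with factors $V$ and $L$ in some order. Write the highest weights of its head and its socle as
$$\omega(\eta)+x_1\mathrm{Ber},\qquad \omega(\eta')+x_2\mathrm{Ber},$$
and put $x=x_1-x_2$. We will show that $x=0$ and $\eta=\eta'$, contradicting $L\not\cong V$.

**Claim 1: $M$ is a highest weight module for every Borel subalgebra in the chain.**

By §6, this property can be lost only at a reflection that is trivial for the head and has $f_\gamma v\ne0$. Then $f_\gamma v$ is the highest weight vector of the socle. So the reflection is trivial for both factors, and their highest weights differ by $\pm\gamma$. The sign depends on the direction of travel along the chain.

Let this be the step $(i,j_0)$. Apply Lemma 8.1 to both factors, after removing the multiples of $\mathrm{Ber}$ and the common shift in (8.1). Property 1 gives $x=\pm1$. Labelling the two current weights suitably as primed and unprimed, we get
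$$\lambda'_{i'}=\lambda_{i'}+1\quad(i'\ne i),\qquad \mu'_j=\mu_j-1\quad(j\ne j_0).$$

For $j<j_0$ we have $\mu'_j\ge0$, so $\mu_j>0$. Hence $u=j_0-1$. For $j>j_0$ we have $\mu_j\le0$, so $\mu'_j<0$. Hence $w'=n-j_0$.

Since $m\ge2$, there is an index $i'\ne i$. Property 3 gives
$$1=\lambda'_{i'}-\lambda_{i'}\le\ell-w'-u=\ell-n+1\le0,$$
a contradiction. This proves Claim 1.

**Claim 2: $x=0$ and $\sum\eta_c=\sum\eta'_c$.**

Let $\Gamma_t$ be the affine $\mathfrak b_t$-highest weight of the head minus that of the socle. By Claim 1, it is a sum of positive roots for $\mathfrak b_t$.

Let $J$ denote the sum of the $\epsilon$-coordinates, and put
$$\deg_t(\alpha+j\hat\delta)=j-tJ(\alpha).$$
This function is nonnegative on the positive roots for $\mathfrak b_t$, and it vanishes on the roots of stage $t$. So $D_t=\deg_t\Gamma_t$ satisfies
$$D_t\ge0,\qquad \deg_t\Gamma_{t+1}=D_t,\qquad D_{t+1}=D_t-J(\Gamma_{t+1}).$$

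For $q(s-1)<t\le qs$, the finite part of $\Gamma_t$ is
$$\omega(\eta+sm)-\omega(\eta'+sm)+x\,\mathrm{Ber}.$$
When $|s|$ is large, the $\epsilon$-parts of the first two terms cancel. Hence $D_{t+1}-D_t=-mx$ for all large $|t|$. Since $D_t\ge0$ in both directions, $x=0$. Finally, $\Gamma_0$ lies in the root lattice, so $\sum\eta_c=\sum\eta'_c$. This proves Claim 2.

If $\ell=1$, then $\eta=\eta'$, which settles case (B). The argument also shows that $D_t$ equals a constant $D$ for all large $t$.

### 8.4. Case (C)

Here $\kappa=1/q$ and $\ell\ge2$. We pass to a limit in which free fields decouple, as they do in a parabolic Wakimoto module.

Let $M_s$ be the pullback of $M$ by $\sigma^{qs}$. Apply Claim 1 to $\mathfrak b_{qs+1}$. It shows that $M_s$ is a highest weight module for $\mathfrak b_1$, the affine Borel subalgebra of the ordering $\delta_1,\dots,\delta_n,\epsilon_1,\dots,\epsilon_m$.

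Put $\tau=sm$ and $\chi=\delta_1+\dots+\delta_\ell$. For large $s$, Lemma 8.1 shows that the highest weights of $M_s$ and of its socle have finite parts
$$\sum_c\eta_c\delta_c+\tau\chi\qquad\text{and}\qquad\sum_c\eta'_c\delta_c+\tau\chi .$$
The second occurs at depth $D$. Thus the difference of the two affine weights is independent of $s$.

**The limit.** The splitting $\mathbb C^{m|n}=\mathbb C^{0|\ell}\oplus\mathbb C^{m|n-\ell}$ gives
$$\mathfrak g=\mathfrak u_-\oplus\mathfrak l\oplus\mathfrak u_+,\qquad \mathfrak l=sl_\ell\oplus\mathfrak l'.$$
The subalgebras $\mathfrak u_\pm$ are abelian, and $\chi$ is a character of $\mathfrak l$. Define
$$\bar X(j)=\tau^{-1/2}X(j)\quad(X\in\mathfrak u_\pm),\qquad \bar X(j)=X(j)-\tau\chi(X)\delta_{j,0}\quad(X\in\mathfrak l).$$
The only brackets that depend on $\tau$ are
$$[\bar X(i),\bar X'(j)]=\chi([X,X'])\,\delta_{i+j,0}+O(\tau^{-1}),\qquad X\in\mathfrak u_+,\ X'\in\mathfrak u_- .\tag{8.2}$$

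Use ordered monomials in the barred operators to identify the Verma modules covering the $M_s$ with one space $P$. This space is graded by the affine root lattice, with finite-dimensional components. The matrix entries of the barred operators on $P$ are polynomials in $\tau^{-1}$, so the operators have limits as $s\to\infty$.

Write $M_s=P/N_s$, with socle $N_s'/N_s$. Grassmannians are compact. By a diagonal argument, there is a subsequence along which every graded component of $N_s$ and of $N'_s$ converges. The limits $N\subset N'$ are stable under the limiting operators.

The module $M_\infty=P/N$ is generated by a highest weight vector $v$ of $sl_\ell$-weight $\eta$. This vector is $sl_\ell$-finite, since the relations $f_c^{\eta_c-\eta_{c+1}+1}v=0$ pass to the limit. Graded dimensions also pass to the limit. So the top component of $N'/N$ contains a nonzero singular vector $v'$ of $sl_\ell$-weight $\eta'$.

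**Decoupling.** By (8.2), the limiting modes of $\mathfrak u_\pm$ form a free field system. As an $sl_\ell$-module, $\mathfrak u_+$ consists of $m$ odd and $n-\ell$ even copies of $\mathbb C^\ell$. These give $m$ systems of type $bc$ and $n-\ell$ systems of type $\beta\gamma$.

For $X\in\mathfrak l$, let $X^{\rm osc}(j)$ be the usual normally ordered quadratic current. It has the same brackets with the free fields as $\bar X(j)$. On $sl_\ell$ these currents have level $m-(n-\ell)=d+\ell$ with respect to the trace form.

The differences $\tilde X(j)=\bar X(j)-X^{\rm osc}(j)$ supercommute with the free fields. They satisfy the affine relations of $\mathfrak l$ for an invariant form. In particular, those from $sl_\ell$ commute with those from $\mathfrak l'$. The supertrace restricts to minus the trace on $sl_\ell$. So the $\tilde X(j)$ with $X\in sl_\ell$ define an action of $\widehat{sl}_\ell$ of level
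$$-k-(d+\ell)=-\ell-1/q .$$

Consider the space of vectors killed by the modes of $\mathfrak u_+[z]$ and $z\mathfrak u_-[z]$. It contains $v$ and $v'$. For $X\in sl_\ell$ and $j\ge0$, this space is stable under $\bar X(j)$, and $\tilde X(j)=\bar X(j)$ on it. Hence $v$ and $v'$ are singular for the new action, and $v$ generates a quotient of the Weyl module of highest weight $\eta$. By (4.1), that Weyl module is simple.

All of $M_\infty$ is obtained from this submodule by applying the free fields and the currents $\tilde X(j)$ with $X\in\mathfrak l'$. These commute with the new $\widehat{sl}_\ell$-action. Therefore $M_\infty$ is a direct sum of copies of that simple module, and its singular vector $v'$ has $sl_\ell$-weight $\eta$.

So $\eta-\eta'$ is a multiple of $(1,\dots,1)$. Claim 2 gives $\eta=\eta'$, the required contradiction. Condition (c) holds in all three cases, and Theorem 2 is proved. ∎

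## References

[AALY] D. Adamović, C. Ai, X. Lin, J. Yang, *Semisimplicity of module categories of certain affine vertex operator superalgebras*, arXiv:2409.11797.

[AKMPP] D. Adamović, V. Kac, P. Möseneder Frajria, P. Papi, O. Perše, *An application of collapsing levels to the representation theory of affine vertex algebras*, IMRN (2020).

[AMP] D. Adamović, P. Möseneder Frajria, P. Papi, *On the semisimplicity of the category $KL_k$ for affine Lie superalgebras*, Adv. Math. 405 (2022).

[B] J. Brundan, *Tilting modules for Lie superalgebras*, Comm. Algebra 32 (2004).

[CGL] T. Creutzig, N. Genra, A. Linshaw, *Ordinary modules for vertex algebras of $\mathfrak{osp}_{1|2n}$*, arXiv:2203.08188.

[CY] T. Creutzig, J. Yang, *Tensor categories of affine Lie algebras beyond admissible levels*, Math. Ann. 380 (2021).

[DH] D. Djoković, G. Hochschild, *Semisimplicity of 2-graded Lie algebras II*, Illinois J. Math. 20 (1976).

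[EP] P. Etingof, D. Penneys, *Rigidity of non-negligible objects of moderate growth in braided categories*, arXiv:2412.17681.

[GK] M. Gorelik, V. Kac, *On simplicity of vacuum modules*, Adv. Math. 211 (2007).

[GS] M. Gorelik, V. Serganova, *Snowflake modules and Enright functor for Kac–Moody superalgebras*, Algebra Number Theory 16 (2022).

[H] Y.-Z. Huang, *$C_1$-cofiniteness and vertex tensor categories*, arXiv:2509.20737.

[Ha] *On the Haagerup vertex operator algebras*, arXiv:2611.04778.

[LW] H. Li, Q. Wang, *Ordinary modules for affine vertex operator superalgebras*, arXiv:2610.01774.

[M] R. McRae, *Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras*, arXiv:2611.17732.

[S] W. Soergel, *Character formulas for tilting modules over Kac–Moody algebras*, Represent. Theory 2 (1998).

[Sch] M. Scheunert, *Eigenvalues of Casimir operators for the general linear, the special linear, and the orthosymplectic Lie superalgebras*, J. Math. Phys. 24 (1983).
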